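\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\bP{\mathbf{P}}
\newcommand\bT{\mathbf{T}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Endo{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The joint spectrum through a single representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

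\begin{abstract}
Breuillard and Sert proved that if a compact set $S$ generates a Zariski-dense subgroup of a connected reductive Lie group, then the normalized Cartan and Jordan projections of $S^n$ have a common limit, the \emph{joint spectrum}, each point of which is attained along an infinite word. We give a short proof of this theorem and of its version for irreducible sets of complex matrices. The proof uses no proximal elements and no projective dynamics. The estimates are made in one representation, where they follow from elementary linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Given a non-empty compact set $S\subset \GL_d(\C)$, write $S^n$ for the set of products of $n$ elements of $S$, and $\Gamma=\bigcup_{n\geq 1}S^n$ for the semigroup generated by $S$. The exponential growth rate of the largest norm in $S^n$ is the joint spectral radius of Rota and Strang \cite{rota-strang}. By a theorem of Berger and Wang \cite{berger-wang} it can also be computed from eigenvalues. In \cite{BS}, which develops the announcement \cite{sert}, Breuillard and Sert treat all singular values and all eigenvalues at once. Let $\kappa(g)\in\R^d$ list the logarithms of the singular values of $g$ in non-increasing order, and let $\lambda(g)\in\R^d$ do the same for the moduli of its eigenvalues.

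\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BS}}]\label{matrices}
Suppose that $\Gamma$ acts irreducibly, or more generally completely reducibly, on $\C^d$. Then $\frac1n\kappa(S^n)$ converges in the Hausdorff metric to the compact set
\begin{equation}\label{defJ}
J(S):=\overline{\bigcup_{n\geq1}\tfrac1n\lambda(S^n)}.
\end{equation}
The closed cone spanned by $J(S)$ is the Benoist cone of $\Gamma$, that is, the closed cone spanned by $\lambda(\Gamma)$.
\end{theorem}

The set $J(S)$ is the \emph{joint spectrum} of $S$. The purpose of this note is to give a simple proof of Theorem \ref{matrices} and of the main theorem of \cite{BS}, which is Theorem \ref{joint} below.

The difficulty is to turn singular values into eigenvalues: given $g\in\Gamma$, one needs a short word $f$ such that $\lambda(gf)$ is close to $\kappa(g)$. In \cite{BS} this is done by making $gf$ uniformly proximal in several representations simultaneously, with the help of the Abels--Margulis--Soifer theorem \cite{AMS}. We use instead the single representation $\pi=\bigotimes_{i=1}^d\wedge^i$. In each exterior power the spectral radius is at most the norm. So if the two are comparable in $\pi$, they are comparable in every factor, and one scalar inequality controls all $d$ coordinates. That inequality comes from the trace: if $\pi(F)$ is a basis of the linear span of $\pi(\Gamma)$, then $X\mapsto\max_{f\in F}|\tr (X\pi(f))|$ is a norm on this span, and is therefore comparable to $\|X\|$.

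\medskip
\begin{center}
$*\quad*\quad*$
\end{center}
\medskip

Now let $G$ be a connected reductive real Lie group, meaning the identity component of the group of real points of a connected reductive algebraic group $\bG$ defined over $\R$. Fix a Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber in the Lie algebra $\fa$ of a maximal split torus. The Cartan and Jordan projections $\kappa,\lambda:G\to\fa^+$ are defined by requiring that $g\in K\exp(\kappa(g))K$ and that the hyperbolic part of $g$ be conjugate to $\exp(\lambda(g))$. For a compact set $S\subset G$ we define $S^n$, $\Gamma$ and $J(S)$ as before.

\begin{theorem}[{\cite[Theorem 1.3]{BS}}]\label{joint}
Suppose that the compact set $S\subset G$ generates a Zariski-dense subgroup. Then both $\frac1n\kappa(S^n)$ and $\frac1n\lambda(S^n)$ converge in the Hausdorff metric to the compact set $J(S)\subset\fa^+$. Furthermore, for each $x\in J(S)$ there is an infinite word $(b_1,b_2,\ldots)\in S^\N$ with
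\[
\frac1n\kappa(b_1\cdots b_n)\longrightarrow x \qquad (n\to+\infty).
\]
\end{theorem}

Both theorems, as well as the convexity of $J(S)$ in the second one, will be deduced in a few lines from the following statement. Here $|\cdot|$ is any norm on $\fa$, and $\fa=\R^d$ in the case of matrices.

\begin{proposition}[correcting words]\label{key}
Under the hypotheses of either theorem, there are a finite set $F\subset\Gamma$ and a constant $C$ such that
\begin{enumerate}
\item[(i)] for every $g\in\Gamma$, some $f\in F$ satisfies $|\lambda(gf)-\kappa(g)|\leq C$.
\end{enumerate}
Under the hypotheses of Theorem \ref{joint}, one can arrange in addition that $F$ lies in a single power $S^m$ and that
\begin{enumerate}
\item[(ii)] for all $g,h\in\Gamma$, some $f\in F$ satisfies $|\kappa(gfh)-\kappa(g)-\kappa(h)|\leq C$.
\end{enumerate}
\end{proposition}

Estimates of this kind are known, and our contribution lies in their proof. Part (i) is due to Benoist \cite{benoist}, who obtained it from \cite{AMS}; see \cite[Theorem 4.12]{GGKW} and \cite[Corollary 1.3]{kassel-potrie}. A form of (ii), with no prescribed length, appears in the work of Quint \cite[\S 2.3]{quint}. For a single norm, (ii) is the quasi-multiplicativity property of Feng \cite{feng}, which Bochi and Morris \cite{bochi-morris} studied for products of norms. Connecting words of fixed length are found in \cite{barany-troscheit, morris-bernoulli, mohammadpour-park}, and Lemma \ref{span} below starts with the same dimension count as \cite[\S 3]{mohammadpour-park}. Bounding a matrix by its traces against a basis is an old device that goes back to Burnside; see \cite[\S 2]{breuillard} for its use with the joint spectral radius. Tensor products of exterior powers were used by Morris \cite[\S 5]{morris-pressure} to express the singular value function as a norm. We have not seen these last two devices combined to prove (i). Finally, the outline of \S\ref{cartan} follows \cite{BS}.

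The part of \cite{BS} that we replace consists of the Abels--Margulis--Soifer theorem, the existence of loxodromic elements on which that theorem rests, the Tits proximality criterion and the estimates for products in Schottky families. For Theorem \ref{matrices} we also avoid passing to the identity component of the Zariski closure and comparing two Weyl chambers. We quote only classical facts about algebras and representations, which are listed in \S\ref{facts}. Proposition \ref{key} is proved in Section \ref{norms} and the two theorems in Section \ref{limits}. Section \ref{further} contains two questions.

\section{Norms and traces}\label{norms}

We treat the two theorems together, and speak of the \emph{matrix case} (Theorem \ref{matrices}, with $G=\GL_d(\C)$) and the \emph{Zariski-dense case} (Theorem \ref{joint}, with $d=\dim\fa$). Representations are complex and finite dimensional, $\|X\|$ is the operator norm for a Hermitian product, and $r(X)$ is the spectral radius. We identify $\bG$ with its group of complex points.

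\subsection{Classical facts}\label{facts}
We will use the following.
\begin{enumerate}
\item[(a)] (Burnside, Wedderburn \cite[Ch.\ XVII]{lang}.) Let $A\subset\Endo(V)$ be a unital subalgebra acting completely reducibly, and let $V_1,\ldots,V_k$ represent the isomorphism classes of irreducible summands of $V$. Then the restriction map $A\to\prod_j\Endo(V_j)$ is an isomorphism. In particular $A=\Endo(V)$ if $V$ is irreducible.
\item[(b)] (Chevalley \cite[p.\ 88]{chevalley}.) The tensor product of two completely reducible complex representations of a group is completely reducible.
\item[(c)] The Zariski closure of a semigroup of invertible matrices is a group \cite[Lemma 6.15]{benoist-quint}. A connected reductive group $\bG$ is generated by its center and its commutators \cite[\S 14.2]{borel}.
\item[(d)] (Highest weights, see \cite[\S 12]{borel-tits} and \cite[Ch.\ 6 and 8]{benoist-quint}.) Take a maximal torus $\bT\supset\exp(\fa)$ of $\bG$ and a system of positive roots of $\bT$ that are non-negative on $\fa^+$. Each dominant character $\omega$ of $\bT$ is the highest weight of an irreducible rational representation $\rho$ of $\bG$. Let $\overline\omega\in\fa^*$ be the restriction of its differential to $\fa$. For a suitable Hermitian product, and all $g\in G$,
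\[
\log\|\rho(g)\|=\overline\omega(\kappa(g)),\qquad \log r(\rho(g))=\overline\omega(\lambda(g)).
\]
\end{enumerate}
For the formulas in (d), take a Hermitian product for which $\rho(K)$ is unitary and $\rho(\exp\fa)$ is self-adjoint, and note that the largest eigenvalue of $\rho(\exp x)$ is $e^{\overline\omega(x)}$ when $x\in\fa^+$.

\subsection{Reduction to one representation}\label{one}
In both cases there are a basis $\chi_1,\ldots,\chi_d$ of $\fa^*$ and representations $\rho_1,\ldots,\rho_d,\pi$ of $G$ such that, with $\chi=\chi_1+\cdots+\chi_d$,
\begin{align}
\log\|\rho_i(g)\|&=\chi_i(\kappa(g)), & \log r(\rho_i(g))&=\chi_i(\lambda(g)),\label{rho}\\
\log\|\pi(g)\|&=\chi(\kappa(g)), & \log r(\pi(g))&=\chi(\lambda(g)).\label{pi}
\end{align}

In the matrix case take $\chi_i(x)=x_1+\cdots+x_i$, $\rho_i=\wedge^i$ and $\pi=\rho_1\otimes\cdots\otimes\rho_d$. Then \eqref{pi} holds because norms and spectral radii multiply under tensor products. The semigroup $\Gamma$ has the same invariant subspaces as the group it generates, and $\pi$ embeds in a tensor power of $\C^d$. So $\pi(\Gamma)$ acts \emph{completely reducibly}, by (b).

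In the Zariski-dense case, the dominant characters generate the character group of $\bT$, so we can pick $d$ of them, $\omega_1,\ldots,\omega_d$, such that the forms $\chi_i=\overline\omega_i$ are a basis of $\fa^*$. Let $\rho_i$ have highest weight $\omega_i$, and let $\pi$ be the \emph{irreducible} representation with highest weight $\omega_1+\cdots+\omega_d$. Then \eqref{rho} and \eqref{pi} are instances of (d).

We write $V$ for the space of $\pi$, and from now on use the norm
\[
|x|:=|\chi_1(x)|+\cdots+|\chi_d(x)|
\]
on $\fa$. With this choice, the distances that we have to bound can be read exactly in $\pi$.

\begin{lemma}\label{identity}
Let $g_1,\ldots,g_k\in G$ and $g=g_1\cdots g_k$. Then
\[
\Big|\sum_j\kappa(g_j)-\lambda(g)\Big|=\log\frac{\prod_j\|\pi(g_j)\|}{r(\pi(g))},
\qquad
\Big|\sum_j\kappa(g_j)-\kappa(g)\Big|=\log\frac{\prod_j\|\pi(g_j)\|}{\|\pi(g)\|}.
\]
\end{lemma}

\begin{proof}
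Let $y$ be either of the vectors on the left. Since $r(\rho_i(g))\leq\|\rho_i(g)\|\leq\prod_j\|\rho_i(g_j)\|$, we have $\chi_i(y)\geq0$ for every $i$ by \eqref{rho}. Hence $|y|=\chi(y)$, and \eqref{pi} gives the result.
\end{proof}

We note two more consequences of \eqref{rho}. First, Gelfand's spectral radius formula gives
\begin{equation}\label{gelfand}
\tfrac1q\kappa(g^q)\longrightarrow\lambda(g)\qquad(q\to+\infty).
\end{equation}
Second, multiplying $g$ by $s\in S$ changes $\|\rho_i(g)\|$ by a factor between $\|\rho_i(s)^{-1}\|^{-1}$ and $\|\rho_i(s)\|$. As $S$ is compact, there is a constant $L$ with
\begin{equation}\label{lip}
|\kappa(gu)-\kappa(g)|\leq Lk\qquad(g\in G,\ u\in S^k).
\end{equation}

\subsection{Two lemmas of linear algebra}
The first lemma provides the inequalities, and the second controls the length of the correcting words.

\begin{lemma}\label{trace}
Let $A\subset\Endo(V)$ be a unital subalgebra acting completely reducibly, and let $B$ be a basis of $A$. There is $c>0$ such that for all $X,Y\in A$,
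\begin{enumerate}
\item[(i)] $\max_{Z\in B}r(XZ)\geq c\|X\|$,
\item[(ii)] $\max_{Z\in B}\|XZY\|\geq c\|X\|\,\|Y\|$, provided $A=\Endo(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the form $(X,Z)\mapsto\tr(XZ)$ on $A$ is a direct sum of positive multiples of the trace forms of the algebras $\Endo(V_j)$, so it is non-degenerate. Therefore $X\mapsto\max_{Z\in B}|\tr(XZ)|$ is a norm on $A$, and it is equivalent to $\|X\|$. Since $|\tr(XZ)|\leq r(XZ)\dim V$, this proves (i).

If $X$ and $Y$ are non-zero, then $X\Endo(V)Y\neq\{0\}$. So the left side of (ii) is a positive continuous function on the compact set $\{\|X\|=\|Y\|=1\}$, and (ii) follows by homogeneity.
\end{proof}

\begin{lemma}\label{span}
In the Zariski-dense case, $\pi(S^m)$ spans $\Endo(V)$ for some $m$.
\end{lemma}

\begin{proof}
Let $W_n$ be the linear span of $\pi(S^n)$. For $g\in S^k$ we have $\pi(g)W_n\subset W_{n+k}$. Hence $\dim W_n$ is non-decreasing, and is constant from some index $m$ on. Putting $W=W_m$, we get
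\begin{equation}\label{shift}
\pi(g)W=W_{m+k}\qquad\text{for every } g\in S^k.
\end{equation}
If $g,h\in\Gamma$, then $gh$ and $hg$ lie in the same power of $S$, so $\pi(gh)W=\pi(hg)W$. This condition on $(g,h)$ is Zariski-closed, and the semigroup $\Gamma$ is Zariski-dense by (c). So it holds for all $g,h\in\bG$. In other words, the stabilizer $\{g\in\bG:\pi(g)W=W\}$ contains all commutators. It also contains the center, which acts by scalars by Schur's lemma. By (c) it is all of $\bG$. As $W$ contains an element of $\pi(\bG)$, it contains $\pi(\bG)$, which spans $\Endo(V)$ by (a).
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $A$ be the linear span of $\pi(\Gamma)$. It is an algebra, and it is unital by the Cayley--Hamilton theorem. In the matrix case it acts completely reducibly by \S\ref{one}, and we choose any finite $F\subset\Gamma$ such that $\pi(F)$ is a basis of $A$. In the Zariski-dense case $A=\Endo(V)$, and such an $F$ can be chosen in $S^m$, by Lemma \ref{span}.

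Let $g,h\in\Gamma$. Apply Lemma \ref{trace}(i) to $X=\pi(g)$ and $B=\pi(F)$, and then Lemma \ref{identity}. This gives $f\in F$ with
\[
|\kappa(g)+\kappa(f)-\lambda(gf)|=\log\frac{\|\pi(g)\|\,\|\pi(f)\|}{r(\pi(gf))}\leq\log\frac{\|\pi(f)\|}{c}.
\]
In the Zariski-dense case, Lemma \ref{trace}(ii) with $Y=\pi(h)$ similarly gives some $f\in F$ with
\[
|\kappa(g)+\kappa(f)+\kappa(h)-\kappa(gfh)|=\log\frac{\|\pi(g)\|\,\|\pi(f)\|\,\|\pi(h)\|}{\|\pi(gfh)\|}\leq\log\frac{\|\pi(f)\|}{c}.
\]
So $C=\max_{f\in F}\big(|\kappa(f)|+\log(\|\pi(f)\|/c)\big)$ has the required properties. \qed

\section{Existence of limits}\label{limits}

Fix $F$ and $C$ as in Proposition \ref{key}. Fix also $m$ such that $F\subset S\cup\cdots\cup S^m$, with $F\subset S^m$ in the Zariski-dense case. By \eqref{gelfand} and \eqref{lip}, the closed subset $J(S)$ of $\fa^+$ defined in \eqref{defJ} lies in the ball of radius $L$ about $0$, so it is compact. Let $\delta_n$ be the Hausdorff distance between the compact sets $\frac1n\kappa(S^n)$ and $J(S)$.

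\subsection{Convergence of Cartan projections}\label{cartan}
We show that $\delta_n\to0$ in both cases.

Let $g\in S^n$, and take $f\in F$ as in Proposition \ref{key}(i), say $f\in S^k$ with $k\leq m$. The point $y=\lambda(gf)/(n+k)$ belongs to $J(S)$, and
\[
|\kappa(g)-ny|\leq|\kappa(g)-\lambda(gf)|+k|y|\leq C+Lm.
\]
So every point of $\frac1n\kappa(S^n)$ is within $(C+Lm)/n$ of $J(S)$.

Conversely, let $x=\lambda(g)/p$ with $g\in S^p$, and fix $s\in S$. Write $n=qp+j$ with $0\leq j<p$. Then $g^qs^j\in S^n$, and $\frac1n\kappa(g^qs^j)\to x$ as $n\to+\infty$, by \eqref{lip} and \eqref{gelfand}. For each $\eps>0$, finitely many such points $x$ form an $\eps$-net of $J(S)$. Hence, for large $n$, every point of $J(S)$ is within $2\eps$ of $\frac1n\kappa(S^n)$.

This proves that $\delta_n\to0$. The sets $\lambda(\Gamma)$ and $\bigcup_n\frac1n\lambda(S^n)$ have the same positive multiples, so $\lambda(\Gamma)$ and $J(S)$ span the same closed cone (and the same closed convex cone). Theorem \ref{matrices} is proved.

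\subsection{Convergence of Jordan projections}\label{jordan}
We now assume that we are in the Zariski-dense case. By definition $\frac1n\lambda(S^n)\subset J(S)$. Conversely, let $x\in J(S)$ and $n>m$. Choose $g\in S^{n-m}$ with $|\kappa(g)-(n-m)x|\leq(n-m)\delta_{n-m}$, and then $f\in F$ as in Proposition \ref{key}(i). Since $F\subset S^m$, we have $gf\in S^n$, and
\[
\Big|\frac1n\lambda(gf)-x\Big|\leq\delta_{n-m}+\frac{C+Lm}{n}.
\]
The right side is independent of $x$ and tends to $0$. So $\frac1n\lambda(S^n)$ converges to $J(S)$.

\subsection{Realization by sequences}\label{sequences}
Let $x\in J(S)$, and choose $u_n\in S^n$ with $|\kappa(u_n)-nx|\leq n\delta_n$ for each $n\geq1$. Define
\[
w_1=u_1,\qquad w_n=w_{n-1}f_nu_n\quad(n\geq2),
\]
where $f_n\in F$ is given by Proposition \ref{key}(ii) for the pair $(w_{n-1},u_n)$. Spelling out $u_1f_2u_2f_3u_3\cdots$ in letters of $S$, we obtain $(b_1,b_2,\ldots)\in S^\N$ such that $w_n=b_1\cdots b_{N_n}$, with $N_n=\frac12n(n+1)+(n-1)m$. By induction on $n$,
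\[
|\kappa(w_n)-N_nx|\leq\sum_{j=1}^n\,(j\delta_j+C+Lm)=o(n^2).
\]
If $N_n\leq k<N_{n+1}$, then $k\geq n^2/2$ and $k-N_n\leq n+m$. So \eqref{lip} yields
\[
|\kappa(b_1\cdots b_k)-kx|\leq|\kappa(w_n)-N_nx|+2L(n+m)=o(k).
\]
This completes the proof of Theorem \ref{joint}. \qed

\medskip

We close the section with three complements, none of which is needed above.

\begin{remark}[convexity]
In the Zariski-dense case $J(S)$ is convex, which is the first assertion of \cite[Theorem 1.4]{BS}. Indeed, let $x,y\in J(S)$ and choose $u_n,v_n\in S^n$ with $\kappa(u_n)/n\to x$ and $\kappa(v_n)/n\to y$. Proposition \ref{key}(ii) gives elements $u_nf_nv_n\in S^{2n+m}$ with $\kappa(u_nf_nv_n)/(2n+m)\to\frac12(x+y)$. So the closed set $J(S)$ contains the midpoint of any two of its points.
\end{remark}

\begin{remark}[the cone]
The cone spanned by $J(S)$ in Theorem \ref{matrices} must be understood as a closed cone. Consider
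\[
D=\{x\in\R^2: x_1\geq x_2,\ (x_1-x_2)^2\leq x_1+x_2\leq1\},\qquad S=\kappa^{-1}(D)\subset\GL_2(\C).
\]
The set $S$ is irreducible, as it contains the unitary group. Under products the coordinate $x_1+x_2$ of $\kappa$ is additive and $x_1-x_2$ is subadditive, so $\frac1n\kappa(S^n)\subset D$ by concavity of the square root. Diagonal matrices show that $D\subset\lambda(S)$. Thus $J(S)=D$, and $(1,-1)$ lies in the closure of $\R_+D$ but not in $\R_+D$.
\end{remark}

\begin{remark}[Jordan projections in the matrix case]
For irreducible $S\subset\GL_d(\C)$ the sequence $\frac1n\lambda(S^n)$ need not converge. It is shown in \cite[\S 3]{BS} that it does converge if $S$ lies in no coset of a proper finite index subgroup of $\langle S\rangle$ containing the derived group. This also follows from our argument.

Let $\bH$ be the complex Zariski closure of $\Gamma$, which is reductive by irreducibility. Define $m$ and $W$ as in the proof of Lemma \ref{span}, and let $\bP$ be the stabilizer of $W$ in $\bH$. As in that proof, the algebraic group $\bP$ contains the commutators and the scalar matrices of $\bH$. By \eqref{shift} it contains $S^{-1}S$. The Lie algebra of $\bH$ is $\fh=\mathfrak z\oplus[\fh,\fh]$, and $\bH$ acts on the center $\mathfrak z$ through a finite group. So $\mathfrak z$ is spanned by the fixed vectors, which are scalar by Schur's lemma, and the vectors $\operatorname{Ad}(h)v-v$, which are tangent to curves of commutators. Thus $\bP$ has Lie algebra $\fh$, and so has finite index in $\bH$. The hypothesis on $S$ now forces $\bP\supset\langle S\rangle$, whence $W\supset\pi(\Gamma)$. We can therefore choose $F\subset S^m$, and \S\ref{jordan} applies unchanged.
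\end{remark}

\section{Further directions}\label{further}

1) Complete reducibility enters only through the non-degeneracy of the trace form. Without it Proposition \ref{key}(i) can fail: in \cite[\S 3]{BS} there is a set of triangular matrices whose Cartan and Jordan projections have different limits. Our argument does not decide whether $\frac1n\kappa(S^n)$ converges for every compact $S\subset\GL_d(\C)$.

\medskip

2) In Lemma \ref{span}, an equality $W_{n+1}=\pi(s)W_n$ implies $W_{n+2}=\pi(s)W_{n+1}$, as one sees by multiplying on the right by $\pi(S)$. So $\dim W_n$ increases strictly until it becomes constant, and one can take $m\leq(\dim V)^2$, a bound depending only on $G$. What is the smallest $m=m(G)$ for which Proposition \ref{key} holds for every $S$ generating a Zariski-dense subgroup?

\end{document}
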